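\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\FF}{\textnormal{\textsc{FarthestFirst}}}
\newcommand{\algbox}[2]{\par\medskip\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{#1}#2\end{minipage}}\par\medskip}

\title{Remote Matching via Balanced Colorings:
Short Proofs of Approximation and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Remote Matching via Balanced Colorings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Remote matching asks for $k$ points of an $n$-point metric space whose
cheapest perfect matching is as expensive as possible. Ahadi, Alimi,
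Alipour, and Tayefeh gave a deterministic approximation for every even
$k$, with a factor between $3/2$ and $4$ depending on $k/n$. They also
showed that, when the number of points is free, the factor $3/2$ cannot
be improved under the Unique Games Conjecture.

We give simpler proofs of both theorems, with the same constants and
ranges. For the approximation, we color the edges of the tree of a
laminar cut packing with three colors, balanced on the leaves. The color
classes give an explicit list of at most $2n$ sets of size exactly $k$,
and a direct count shows that one of them is good. This replaces the
random constructions, the concavity lemma, and the dynamic program of the
original proof. For hardness, two short estimates on the input graph
replace an exact formula and the graph transformations needed to apply it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a metric space $(V,d)$ with $n\ge2$ points and rational
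distances. Call a set \emph{even} if its cardinality is even. For even
$T\subseteq V$, write $\mu(T)$ for the least cost of a perfect matching
of $T$; it is computable in polynomial time. By the triangle inequality,
$\mu(T)$ is also the least cost of a \emph{$T$-join}, that is, of a set
of edges on $V$ that has odd degree exactly at $T$~\cite{EJ73}.

In the \emph{unrestricted max--min metric $T$-join problem}, the goal is
a set attaining
\[
 \Phi(V,d):=\max\{\mu(T):T\subseteq V\text{ even}\}.
\]
An algorithm has factor $\rho$ if it always attains at least $1/\rho$
times the optimum. Using laminar cut packings, Iwata and Ravi~\cite{IR13}
obtained factor $3/2$. Ahadi, Alimi, Alipour, and Tayefeh~\cite{AAAT26}
proved that this is best possible under the Unique Games Conjecture
(UGC), and that any fixed factor below $7/(4+\sqrt2)$ is NP-hard to
achieve.

In \emph{exact-$k$ remote matching}, an even number $k\le n$ is part of
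the input, and the optimum is
\[
 \OPT_k:=\max\{\mu(T):T\subseteq V,\ |T|=k\}.
\]
This is one of the diversity objectives studied by Chandra and
Halld\'orsson~\cite{CH01}, who achieved factor $O(\log k)$; see also
Alipour~\cite{Alipour26} for related bounds. Factors below $2$ are
NP-hard to achieve~\cite{HIKT99}. The first constant factor is due to
Mahabadi and Narayanan~\cite{MN23}, whose algorithm is randomized and
needs $k\le n/3$. Ahadi et al.~\cite{AAAT26} treated every even $k$
deterministically. In terms of $p:=k/n$, their factor is
\begin{equation}
\rho(p)=
\begin{cases}
7/2, & 0<p\le2/7,\\
1/p, & 2/7\le p\le2/3,\\
1/[2(1-p)], & 2/3\le p\le7/8,\\
4, & 7/8\le p<1.
\end{cases}
\label{eq:rho}
\end{equation}

We reprove both results of~\cite{AAAT26}, as
Theorems~\ref{thm:hard} and~\ref{thm:overall} below. The main task behind
\eqref{eq:rho} is to find exactly $k$ points that have odd intersection
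with a large share of the sets in a weighted laminar family. The proof
in~\cite{AAAT26} builds two kinds of random sets whose size is correct in
expectation. An exchange argument shows that the best value is concave in
the cardinality. Jensen's inequality and interpolation, with an extra
estimate for an odd number of leaves, then show that a good set of the
correct size exists, and a dynamic program finds it.

Here we write the candidates down. Represent the laminar family by a
cubic tree and color its edges properly with three colors. Any two colors
form disjoint leaf-to-leaf paths, and the three resulting path systems
cover each edge twice. Once the colors are balanced on the leaves, the
endpoint sets of these systems can be adjusted to size $k$ by a fixed
rule that ignores the weights. Table~\ref{tab:summary} gives the number
of candidates. Each range needs a single cut packing, whatever the parity
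of $n$.

\begin{table}[t]
\centering
\caption{The three choices that together give \eqref{eq:rho}.}
\label{tab:summary}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{llll}
\hline
Range & Centers & Candidates & Factor\\
\hline
$0<p\le2/3$ & $3k/2$ & $3$ & $7/2$\\
$0<p<1$ & $n$ & at most $2n$ & $1/\min\{p,2(1-p)\}$\\
$1/2\le p<1$ & $2(n-k)$ & $4$ & $4$\\
\hline
\end{tabular}
\end{table}

Our contribution is this rounding, together with a shorter analysis of
the hardness reduction. From~\cite{AAAT26} we keep the $\{1,2,3\}$-metric
built on a maximal matching, the three numbers of centers, the family of
allowed cuts, and the way these bound $\OPT_k$ from above. Projection
modulo two onto farthest-first centers appears already in~\cite{MN23}.
The double cover given by a three-edge-coloring is classical, as is
balancing an edge coloring along alternating
paths~\cite{deWerra71,McDiarmid72}. No result of~\cite{AAAT26,IR13,MN23}
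is assumed. The external theorems we use, all of which~\cite{AAAT26} also
uses, are stated where they are needed.

Section~\ref{sec:hard} treats hardness. Section~\ref{sec:tools} sets up
the tools, Section~\ref{sec:alg} derives \eqref{eq:rho}, and
Section~\ref{sec:proofs} proves the three structural lemmas.

\section{Hardness of the Unrestricted Problem}
\label{sec:hard}

\begin{theorem}[Inapproximability~\cite{AAAT26}]
\label{thm:hard}
Fix $\rho\ge1$. Approximating the unrestricted problem within factor
$\rho$ is NP-hard if $\rho<7/(4+\sqrt2)$. Assuming UGC, it is NP-hard if
$\rho<3/2$. Both statements hold when all nonzero distances belong to
$\{1,2,3\}$.
\end{theorem}

Let $G$ be any graph on $V$, let $\alpha$ be its independence number, and
let $M$ be an inclusion-maximal matching of $G$. Give length $1$ to the
edges of $M$, length $2$ to the other edges of $G$, and length $3$ to the
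nonedges. Two sides of a triangle cannot both lie in $M$, so their
lengths sum to at least $3$. Hence these lengths form a metric $d$.

\begin{lemma}[Two-sided estimate]
\label{lem:estimate}
We have $n+\alpha-3\le2\Phi(V,d)\le n+2\alpha$.
\end{lemma}

\begin{proof}
Take a maximum independent set $I$. Delete from $V$ the $M$-partners of
the vertices of $I$, and one further vertex if needed to leave an even
set $T$. Then $|T|\ge n-\alpha-1$ and $|T\cap I|\ge\alpha-1$. Distinct
$u,v\in T$ satisfy $d(u,v)\ge1+|\{u,v\}\cap I|$. Summing over a perfect
matching gives $2\mu(T)\ge|T|+2|T\cap I|\ge n+\alpha-3$.

Now let $T$ be any even set, and match it greedily. First use all edges
of $M$ inside $T$, say $f$ of them. Next use edges of $G$ for as long as
possible. At most $\alpha$ vertices remain, and we pair them arbitrarily.
The cost is at most $|T|-f+\alpha/2$. Each of the other $|M|-f$ edges of
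$M$ has an end outside $T$, so $|T|-f\le n-|M|$. The vertices missed by
$M$ are independent, so $n-2|M|\le\alpha$. Therefore
$2\mu(T)\le2n-2|M|+\alpha\le n+2\alpha$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Consider the problem of telling graphs with $\alpha\ge(a-\eta)n$ from
graphs with $\alpha\le\eta n$. For every sufficiently small fixed
$\eta>0$, this is NP-hard when $a=1-1/\sqrt2$, by Khot, Minzer, and
Safra~\cite{KMS25,KMS23}. Under UGC it is NP-hard when $a=1/2$, by Khot
and Regev~\cite{KR08}. The corresponding values of $1+a$ are
$7/(4+\sqrt2)$ and $3/2$.

Given $\rho<1+a$, choose such an $\eta$ with
$\rho(1+2\eta)<1+a-2\eta$. We may assume $n\ge3/\eta$. By
Lemma~\ref{lem:estimate}, $2\Phi\ge(1+a-2\eta)n$ in the first case and
$2\Phi\le(1+2\eta)n$ in the second. Evaluating $\mu$ on the output of a
factor-$\rho$ algorithm thus decides which case holds.
\qed
\end{proof}

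A proof of UGC has been announced in~\cite{OpenAI26}. We do not rely on
it; it would remove the assumption from the second statement.

\section{Preliminaries and Algorithmic Tools}
\label{sec:tools}

For $2\le m\le n$, let $C=\FF(m)$ be obtained by starting with any point
and repeatedly adding a point farthest from those already chosen, until
there are $m$ of them~\cite{Gonzalez85}. We call these points
\emph{centers} and put $R:=\max_{v\in V}\min_{c\in C}d(v,c)$. Each center
was at distance at least $R$ from the earlier ones when it was chosen.
Consequently,
\begin{equation}
 \mu(T)\ge|T|R/2\qquad\text{for every even }T\subseteq C.
\label{eq:separation}
\end{equation}

Fix a root $r\in V$. A \emph{shore} is a nonempty subset $S$ of
$V\setminus\{r\}$, and $\delta(S)$ is the set of edges of the complete
graph on $V$ with exactly one end in $S$. A set $S$ is \emph{$T$-odd} if
$|S\cap T|$ is odd. A \emph{packing} assigns weights $y_S\ge0$ to the
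shores so that the \emph{load} $\sum_{S:e\in\delta(S)}y_S$ of each edge
$e$ is at most $d(e)$. Its \emph{value} is $\sum_Sy_S$, and its support
$\supp(y)$ consists of the shores of positive weight.

The theorem of Edmonds and Johnson~\cite{EJ73} (see
also~\cite[Chapter~29]{Schrijver03}) states that, for even $T$,
\begin{equation}
 \mu(T)=\text{the maximum value of a packing supported on $T$-odd shores.}
\label{eq:EJ}
\end{equation}

\begin{lemma}[Averaging]
\label{lem:average}
Let $y$ be a packing of value $W$, and take a nonempty list of even sets,
with repetitions permitted. Suppose that each $S\in\supp(y)$ is $K$-odd
for at least a fraction $\beta$ of the entries $K$. Then some entry has
$\mu(K)\ge\beta W$.
\end{lemma}

\begin{proof}
By \eqref{eq:EJ}, $\mu(K)$ is at least the total $y$-weight of the
$K$-odd shores. Average this over the list.
\qed
\end{proof}

Fix an even \emph{reference set} $B\subseteq V$. A shore $S$
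\emph{splits} $C$ if $\varnothing\ne S\cap C\ne C$. It is \emph{allowed}
if it splits $C$ or is $B$-odd. Let $W(B,C)$ be the maximum value of a
packing supported on allowed shores. A shore that does not split $C$
meets every even subset of $C$ evenly. So if $K$ is even and agrees with
$B$ outside $C$, then
\begin{equation}
 \text{a shore not splitting $C$ is $K$-odd if and only if it is $B$-odd.}
\label{eq:unsplit}
\end{equation}

\begin{lemma}[Upper bound]
\label{lem:upper}
Every even set $O\subseteq V$ satisfies
\[
 \mu(O)\le W(B,C)+|(O\sd B)\setminus C|\cdot R.
\]
\end{lemma}

\begin{proof}
Let $F$ consist of one edge from each point of $(O\sd B)\setminus C$ to a
nearest center. Let $K$ be the symmetric difference of $O$ with the set
of odd-degree vertices of $F$. If $J$ is a $K$-join, then $J\sd F$ is an
$O$-join, so $\mu(O)\le\mu(K)+|F|R$. The set $K$ is even and agrees with
$B$ outside $C$. By \eqref{eq:unsplit} every $K$-odd shore is allowed,
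and \eqref{eq:EJ} gives $\mu(K)\le W(B,C)$.
\qed
\end{proof}

A family of sets is \emph{laminar} if any two members are disjoint or
nested. The next three lemmas are proved in Section~\ref{sec:proofs}. The
first is standard.

\begin{lemma}[Laminar packing]
\label{lem:laminar}
A packing of value $W(B,C)$ whose support is a laminar family of allowed
shores can be computed in polynomial time.
\end{lemma}

For such a packing $y$, the sets $S\cap C$, where $S\in\supp(y)$ splits
$C$, form a laminar family $\mathcal L_y$ of nonempty proper subsets of
$C$. All our candidates come from applying the following lemma to
$\mathcal L_y$.

\begin{lemma}[Balanced coloring]
\label{lem:color}
Let $\mathcal L$ be a laminar family of nonempty proper subsets of $C$,
where $|C|=m\ge2$. In polynomial time, $C$ can be partitioned into
possibly empty classes $C_1,C_2,C_3$ whose complements
$T_i:=C\setminus C_i$ have these properties:
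\begin{enumerate}
\item[(a)] $|T_1|,|T_2|,|T_3|$ are even, and any two differ by at most $2$;
\item[(b)] each member of $\mathcal L$ is $T_i$-odd for exactly two
indices $i$.
\end{enumerate}
\end{lemma}

The sizes $|T_i|$ sum to $2m$. If $k=2m/3$ is an even integer, (a) forces
them all to equal $k$, so $T_1,T_2,T_3$ are already feasible candidates.
Other cardinalities are reached by adding or deleting a block of
consecutive points.

\begin{lemma}[Candidates of exact size]
\label{lem:list}
Let $C$ and $\mathcal L$ be as in Lemma~\ref{lem:color}, and let $k$ be
even with $0<k<m$. In polynomial time one can form a nonempty list of at
most $2m$ subsets of $C$, each of size $k$, such that every member of
$\mathcal L$ is $K$-odd for at least a fraction $\min\{k/m,\,2(1-k/m)\}$
of the entries $K$.
\end{lemma}

\section{Algorithms for Prescribed Cardinality}
\label{sec:alg}

Let $k$ be even with $0<k<n$. The first algorithm chooses its $k$ points
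among the centers. It has a parameter $m$ with $k<m\le n$.

\algbox{Algorithm 1: Selecting centers}{
\begin{itemize}
\item Take $C:=\FF(m)$ and $B:=\varnothing$.
\item Find the packing $y$ of Lemma~\ref{lem:laminar}.
\item Form the list of Lemma~\ref{lem:list} for $\mathcal L_y$, and
output an entry with largest $\mu$.
\end{itemize}}

\begin{proposition}[Selection guarantee]
\label{prop:select}
With $m=n$, Algorithm~1 has factor $1/\min\{p,2(1-p)\}$. If $p\le2/3$,
then with $m=3k/2$ it has factor $7/2$.
\end{proposition}

\begin{proof}
Let $K$ be the output and $W:=W(\varnothing,C)$.
Lemmas~\ref{lem:average} and~\ref{lem:list} give
$\mu(K)\ge\min\{k/m,2(1-k/m)\}W$, and Lemma~\ref{lem:upper} gives
$\OPT_k\le W+kR$. If $m=n$, then $R=0$ and the first claim follows. If
$m=3k/2$, then $W\le\frac32\mu(K)$, while $kR\le2\mu(K)$ by
\eqref{eq:separation}.
\qed
\end{proof}

The second algorithm is for $k\ge n/2$. It chooses among the centers the
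$s:=n-k$ points to leave out; $s$ may be odd.

\algbox{Algorithm 2: Omitting centers}{
\begin{itemize}
\item Take $C:=\FF(2s)$, and obtain $B$ by deleting any $s$ centers
from $V$.
\item Find the packing $y$ of Lemma~\ref{lem:laminar}, and apply
Lemma~\ref{lem:color} to $\mathcal L_y$.
\item Let $H$ consist of exactly half of each class $C_i$, and put
$T_0:=\varnothing$.
\item Among the four sets $K_i:=(V\setminus H)\sd T_i$, $0\le i\le3$,
output one with largest $\mu$.
\end{itemize}}

\begin{proposition}[Omission guarantee]
\label{prop:omit}
For $n/2\le k<n$, Algorithm~2 outputs a set of size $k$ and has
factor $4$.
\end{proposition}

\begin{proof}
The reference set is even, since $|B|=k$. The classes
$C_i=C\setminus T_i$ are even, so $H$ exists and $|H|=s$. As $H$ contains
exactly half of each $T_i$, all four sets $K_i$ have size $n-s=k$. They
agree with $B$ outside $C$.

Let $S\in\supp(y)$. If $S$ splits $C$, it is $T_i$-odd for exactly two of
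the four indices. It is then $K_i$-odd for exactly two indices, whatever
the parity of $|S\setminus H|$. If $S$ does not split $C$, it is $B$-odd,
and so $K_i$-odd for all four indices by \eqref{eq:unsplit}. By
Lemma~\ref{lem:average}, the output has value at least $W/2$, where
$W:=W(B,C)$.

Since $C$ is even, every $C$-odd shore splits $C$. Thus
$sR\le\mu(C)\le W$ by \eqref{eq:separation} and \eqref{eq:EJ}. For any
$k$-set $O$, the set $(O\sd B)\setminus C$ lies in $V\setminus O$ and so
has at most $s$ points. Lemma~\ref{lem:upper} now gives
$\OPT_k\le W+sR\le2W$.
\qed
\end{proof}

\begin{theorem}[All cardinalities~\cite{AAAT26}]
\label{thm:overall}
Exact-$k$ remote matching can be approximated in deterministic polynomial
time within the factor $\rho(k/n)$ of \eqref{eq:rho} for every even $k$
with $0<k<n$. For even $k\in\{0,n\}$ it can be solved exactly.
\end{theorem}

\begin{proof}
For $k\in\{0,n\}$ there is only one feasible set. Otherwise use
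Algorithm~1 with $m=3k/2$ if $p\le2/7$, Algorithm~1 with $m=n$ if
$2/7<p\le7/8$, and Algorithm~2 if $p>7/8$. Every step is deterministic
and takes polynomial time. Propositions~\ref{prop:select}
and~\ref{prop:omit} give the factors.
\qed
\end{proof}

\section{Proofs of the Structural Lemmas}
\label{sec:proofs}

We begin with the two rounding lemmas and finish with the standard
uncrossing argument.

\begin{proof}[of Lemma~\ref{lem:color}]
Add $C$ and all singletons to $\mathcal L$, and form the inclusion tree.
Make it binary by grouping children under new nodes, and then merge the
two edges at the root into one. The resulting tree has leaf set $C$, its
other nodes have degree three, and each member of $\mathcal L$ is the set
of leaves on one side of some edge. Working outward from a leaf, color
the edges with $1,2,3$ so that adjacent edges get different colors. Let
$C_i$ be the set of leaves whose edge has color $i$.

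Every inner node has exactly two edges not of color $i$. These edges
therefore form disjoint paths whose ends are exactly the points of $T_i$.
In particular, $T_i$ is even. An edge of the tree separates the two ends
of a path if and only if it lies on that path. So the leaves on one side
of an edge form a $T_i$-odd set if and only if the edge does not have
color $i$. This proves (b), for every proper coloring.

It remains to balance the classes. Suppose $|C_i|>|C_j|+2$. The paths
formed by colors $i$ and $j$ pair up the points of $C_i\cup C_j$, so one
of them has both ends in $C_i$. Exchange the two colors on that path. The
coloring stays proper, two leaves move from $C_i$ to $C_j$, and
$|C_1|^2+|C_2|^2+|C_3|^2$ decreases. After at most $m^2$ exchanges,
(a) holds.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:list}]
Take the partition of Lemma~\ref{lem:color}. Order $C$ by a depth-first
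traversal of the inclusion tree, so that each $S\in\mathcal L$ is an
interval.

Let $X=\{v_1,\ldots,v_t\}\subseteq C$ be listed in this order, with
indices read modulo $t$, and let $\ell$ be even with $0\le\ell<t$. The
\emph{$\ell$-windows} of $X$ are the $t$ sets
$I_j:=\{v_j,\ldots,v_{j+\ell-1}\}$; for $\ell=0$ they are $t$ copies of
$\varnothing$. We claim that
\begin{equation}
 \text{each $S\in\mathcal L$ meets at least $|X|-\ell$ of these windows evenly.}
\label{eq:window}
\end{equation}
Indeed, as $S$ is an interval, at most two indices $h$ have exactly one
of $v_h,v_{h+1}$ in $S$. If $|S\cap I_j|$ is odd, then one of the
$\ell/2$ indices $j,j+2,\ldots,j+\ell-2$ is such an $h$. This happens for
at most $2\cdot\ell/2$ values of $j$.

By (a), the even number $k$ cannot lie strictly between two of the sizes
$|T_i|$. This leaves two cases.

If $|T_i|\ge k$ for all $i$, list the sets $T_i\setminus I$, for each $i$
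and each $(|T_i|-k)$-window $I$ of $T_i$. There are $\sum_i|T_i|=2m$
entries. By \eqref{eq:window}, a $T_i$-odd member of $\mathcal L$ remains
odd for at least $k$ of the entries made from $T_i$. By (b), every member
is odd for at least $2k$ entries, a fraction $k/m$.

Otherwise $|T_i|\le k$ for all $i$. List the sets $T_i\cup I$, for each
$i$ and each $(k-|T_i|)$-window $I$ of $C_i$. There are $\sum_i|C_i|=m$
entries. Now a $T_i$-odd member remains odd for at least
$|C_i|-(k-|T_i|)=m-k$ of the entries made from $T_i$. By (b), every
member is odd for at least $2(m-k)$ entries, a fraction $2(1-k/m)$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:laminar}]
Put $W:=W(B,C)$. As in~\cite{AAAT26}, choose among the packings of value
$W$ on allowed shores one, $y$, of least total load
$\sum_S|\delta(S)|y_S$. We show that its support is laminar by the usual
uncrossing for proper functions in the sense of~\cite{GW95}, and then
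compute it with two linear programs.

Let $\mathcal Q$ consist of $B$ and all two-element subsets of $C$, and
put $\sigma(S):=(|S\cap Q|\bmod2)_{Q\in\mathcal Q}$. A subset of
$V\setminus\{r\}$ is an allowed shore exactly when $\sigma(S)\ne0$.
Suppose that $S,S'\in\supp(y)$ are neither disjoint nor nested. If
$S\setminus S'$ and $S'\setminus S$ are both allowed, take them as the
new pair. If not, say $\sigma(S\setminus S')=0$, then
$\sigma(S\cap S')=\sigma(S)$ and $\sigma(S\cup S')=\sigma(S')$; take the
allowed shores $S\cap S'$ and $S\cup S'$. Subtract $\min\{y_S,y_{S'}\}$
from the weights of $S$ and $S'$, and add it to both weights of the new
pair. The value is unchanged and no load increases. The load drops on the
edges from $S\cap S'$ to $r$ in the first case, and on those from
$S\setminus S'$ to $S'\setminus S$ in the second. This contradicts the
choice of $y$.

For the computation we use two classical results. First, for nonnegative
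capacities and nonempty even $Q$, a $Q$-odd cut of minimum capacity can
be found in polynomial time~\cite{PR82}. Trying each nonempty
$Q\in\mathcal Q$ finds an allowed shore of minimum cut capacity. Second,
suppose a rational linear program has a finite optimum, constraints of
polynomial encoding length each, and a polynomial-time separation
algorithm. Then an optimal solution of its dual, with support of
polynomial size, can be found in polynomial
time~\cite[Theorem~6.4.9 and Lemma~6.5.15]{GLS88}. Apply this in turn to
\begin{align*}
 &\min\Bigl\{\sum_e d(e)x_e\ :\ x\ge0,\quad
   \sum_{e\in\delta(S)}x_e\ge1\ \ (S\text{ allowed})\Bigr\},\\
 &\max\Bigl\{W\lambda-\sum_e d(e)x_e\ :\ x\ge0,\quad
   \sum_{e\in\delta(S)}(1+x_e)\ge\lambda\ \ (S\text{ allowed})\Bigr\}.
\end{align*}
Both are separated by finding a minimum allowed shore, with capacities
$x_e$ and $1+x_e$, respectively. The dual of the first is the maximum
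packing problem, which yields $W$. The dual of the second minimizes the
total load among packings of value $W$, which yields $y$. Both duals are
feasible and bounded, so the optima are finite.
\qed
\end{proof}

\subsubsection*{Generative AI Use Declaration.}
The arguments and text of this paper were produced by an AI system,
Claude (Anthropic).

\end{document}
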